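\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\vN}{\mathcal N}
\newcommand{\vO}{\mathcal O}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Levinson's theorem by a determinant]
{A short proof of Levinson's theorem for potentials with critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 47A40, 81U10}
\keywords{Levinson's theorem, spectral shift function, perturbation
determinant, inverse-square potential, threshold resonance}

\begin{abstract}
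We give a short proof of the Levinson theorem of Jia, Nicoleau and Wang for
potentials with an inverse-square tail, under the original hypotheses. The
value of the spectral shift function at zero is read from a perturbation
determinant, which has one explicit scalar factor for each zero-energy state.
The resolvent of the perturbed operator is never expanded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Levinson's theorem \cite{Lev} expresses the total change of a scattering phase
in terms of the number of bound states, with a correction when zero is a
resonance. For a rapidly decaying potential on $\bR^3$ the correction is
$\frac12$. Jia, Nicoleau and Wang \cite{JNW} proved that, for a potential of
size $|x|^{-2}$ at infinity, each resonant state contributes a number
$\nu\in\,]0,1]$ determined by its rate of decay. The purpose of this paper is
to give a simpler proof of their theorem.

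Let $n\ge2$ and write $x=r\theta$ with $r=|x|$. Consider $P=-\Delta+v$ on
$L^2(\bR^n)$, where $v$ is real and smooth and, for some $\rho_0>n$,
\begin{equation}\label{decay}
\big|\partial^\alpha\big(v(x)-q(\theta)r^{-2}\big)\big|
\le C_\alpha r^{-\rho_0-|\alpha|}\quad\text{for all $\alpha$ and large $r$}.
\end{equation}
In particular $q$ is smooth. We suppose that
\begin{equation}\label{pos}
-\Delta_{\bS^{n-1}}+q>-\tfrac14(n-2)^2 .
\end{equation}
Thus $-\Delta_{\bS^{n-1}}+q$ has an orthonormal basis of eigenfunctions
$\phi_k$ with eigenvalues $\nu_k^2-\frac14(n-2)^2$, where
$0<\nu_1\le\nu_2\le\cdots$. Let $H$ be the Friedrichs extension of
$-\Delta+qr^{-2}$ from $C_0^\infty(\bR^n\setminus\{0\})$. Take smooth functions
$\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact
support and equals $1$ near $0$. The reference operator of \cite{JNW} is
\[
P_0=\chi_1(-\Delta)\chi_1+\chi_2H\chi_2=-\Delta+v_0,\qquad
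v_0=\chi_2^2\,qr^{-2}+|\nabla\chi_1|^2+|\nabla\chi_2|^2 .
\]
The choice $P_0=-\Delta$ is also allowed if $q=0$. The spectral shift function
$\xi$ of $(P,P_0)$ is the function which vanishes near $-\infty$ and satisfies
\begin{equation}\label{ssf}
\Tr\big(\varphi(P)-\varphi(P_0)\big)
=-\int_\bR\varphi'(\lambda)\xi(\lambda)\,d\lambda,
\qquad\varphi\in\mathcal S(\bR).
\end{equation}

As in \cite{JNW}, we take the high-energy behaviour from the work of Robert
\cite{R1,R2}: under \eqref{decay}, $\xi$ is smooth on $]0,\infty[$ and has the
asymptotic expansion
\begin{equation}\label{robert}
\xi'(\lambda)\sim\sum_{j\ge1}c_j\lambda^{\frac n2-j-1},
\qquad\lambda\to+\infty .
\end{equation}
This result gives no information as $\lambda\to0$.

Let $\sigma_1$ be the set of those $\nu_k$ which lie in $]0,1]$. A
\emph{resonant state} is a solution of $Pu=0$ with $\w{x}^{-1}u\in L^2$ and
$u\notin L^2$. It is called \emph{$\nu$-resonant}, for $\nu\in\sigma_1$, if
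\begin{equation}\label{res}
u(r\theta)=r^{1-\frac n2-\nu}\big(\psi(\theta)+o(1)\big),\qquad r\to\infty,
\end{equation}
with $\psi\ne0$. Let $m_\nu$ be the dimension of the span of these profiles
$\psi$. Let $\vN_-$ be the number of negative eigenvalues of $P$, counted with
multiplicity, and let $\vN_0=\dim\ker_{L^2}P$.

\begin{theorem}[{\cite[Theorem 1.1]{JNW}}]\label{main}
Let $n\ge2$. Assume \eqref{pos}, and \eqref{decay} with
$\rho_0>\max\{6,n+2\}$. Then
\begin{equation}\label{lev}
\int_0^\infty\Big(\xi'(\lambda)
-\sum_{j=1}^{[n/2]}c_j\lambda^{\frac n2-j-1}\Big)d\lambda
=-\Big(\vN_-+\vN_0+\sum_{\nu\in\sigma_1}\nu m_\nu\Big)+\beta_{n/2},
\end{equation}
and the integral converges absolutely. For odd $n$, $\beta_{n/2}=0$. For even
$n$, $c_{n/2}=0$ and $\beta_{n/2}$ is the constant term in the expansion of
$\Tr(e^{-tP}-e^{-tP_0})$ as $t\downarrow0$.
\end{theorem}

References to \cite{JNW} are to its arXiv version. The exponent in \eqref{lev}
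is printed there as $[\frac n2]-j-1$; we have written the one which occurs in
its proof. The constants $\beta_1$ and $\beta_2$ are given in
Remark~\ref{beta}.

The idea of deducing Levinson's theorem from the zero of a determinant at the
threshold comes from the theory of the Jost function. For non-radial, rapidly
decaying potentials see Newton \cite{New}, Guillop\'e \cite{Gui} and
\cite[Chapter 9]{Y2}. Carron \cite{Car} studied the jump at zero of the
spectral shift function on manifolds with conical ends, where the exponents
$\nu$ already appear, and Wang \cite{Wang} obtained low-energy resolvent
expansions in that setting. The recent proofs by index theory and spectral
flow \cite{A,AR,ACLR} concern perturbations of $-\Delta$ with no
inverse-square tail.

The proof in \cite{JNW} expands the resolvents of $H$, $P_0$ and $P$ in turn,
the last one by the Grushin method of \cite{Wang}. It then computes a
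generalized residue, which requires estimating the interactions among resonant
states and eigenfunctions one by one. We use instead the perturbation
determinant $D(z)$ of a pair $(f(P),f(H))$, where $f$ truncates the energy.
The truncation disposes of both the singularity of $H$ at the origin and the
need to regularize the determinant. Each zero-energy state gives a column of
$D(z)$ which vanishes at $z=0$, and dividing that column by its leading scalar
factor yields
\begin{equation}\label{factor}
D(z)=d(z)\,z^{\vN_0}\prod_{\nu\in\sigma_1}z_\nu^{m_\nu},\qquad
z_\nu=\begin{cases}(-z)^\nu,&\nu<1,\\ z\ln(-z),&\nu=1.\end{cases}
\end{equation}
Here $d(0)\ne0$ because a certain finite matrix is triangular with nonzero
diagonal. The interactions are its off-diagonal entries, so they need not be
computed. The jump of $\xi$ at zero is then the change of $\pi^{-1}\arg D$
along a small half-circle.

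The truncation is an instance of the invariance principle
\cite[Chapter 8]{Y1}. The division of columns is modelled on the local
factorization of holomorphic Fredholm families \cite{GS}; compare the
small-energy analysis of Jost matrices in \cite{AKW}. Apart from Robert's
theorem we use only textbook results, and none of the results of
\cite{Car,JNW,Wang}.

Section 2 expresses $\xi$ near zero by determinants. Section 3 expands the
resolvent of $f(H)$ to first order and describes the zero-energy states.
The factorization \eqref{factor} is proved in Section 4, and
Theorem~\ref{main} in Section 5.

\medskip
\noindent{\bf Notation.}
We put $L^{2,t}=\w{x}^{-t}L^2$ and $H^{k,t}=\w{x}^{-t}H^k$, where $H^k$ is the
Sobolev space. The $L^2$ product $\w{\cdot,\cdot}$, linear in the first
argument, also denotes the duality between $L^{2,t}$ and $L^{2,-t}$, and
adjoints refer to it. The product of $L^2(\bS^{n-1})$ is $(\cdot,\cdot)$. The
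Schatten classes are denoted by $\sS_p$. We fix $s=\rho_0/2$, so that
\[
s>3,\qquad 2s>n+2 .
\]
For a small $\delta>0$ let $\Omega=\{|z|\le\delta,\ \im z\ge0\}$. On $\Omega$
we define $\ln(-z)=\ln|z|+i(\arg z-\pi)$ with $0\le\arg z\le\pi$, and the
powers of $-z$ accordingly.

\section{A determinant formula}

Sections 2--4 compare $P$ with $H$. Since $v_0$ also satisfies \eqref{decay},
their results apply to $P_0$ in place of $P$.

Fix a smooth nondecreasing function $f$ with $f(\lambda)=\lambda$ for
$\lambda\le\frac12$ and $f(\lambda)=1$ for $\lambda\ge1$, and put
\[
A=f(P),\qquad B=f(H),\qquad T=A-B .
\]
On a half-line containing the spectra of $P$ and $H$ we have $f=1-\varphi_0$
for some real $\varphi_0\in C_0^\infty(\bR)$.

\begin{lemma}\label{weights}
Let $Q\in\{P,H\}$, $\varphi\in C_0^\infty(\bR)$ and $t\in\bR$.

{\rm(a)} $\varphi(Q)$ is bounded from $L^{2,t}$ to $H^{1,t}$, and of trace
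class from $L^{2,t+2s}$ to $L^{2,t}$.

{\rm(b)} $\varphi(P)-\varphi(H)$ is bounded from $L^{2,t}$ to $L^{2,t+2s}$, and
of trace class on $L^{2,t}$. In particular this is true of $T$.

{\rm(c)} Let $u\in L^{2,t}$. Then $Au=0$ if and only if $Pu=0$. If $Bu=0$, then
$u\in H^{1,t}$ and $(-\Delta+qr^{-2})u=0$ on $\bR^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
The radial Hardy inequality and \eqref{pos} give
\begin{equation}\label{hardy}
\w{Hu,u}\ge\nu_1^2\|r^{-1}u\|^2,\qquad u\in C_0^\infty(\bR^n\setminus\{0\}).
\end{equation}
So the form domain of $H$ embeds in $H^1$. For $z$ in a bounded set,
$R_Q=(Q-z)^{-1}$ therefore has norm $O(|\im z|^{-1})$ from $L^2$ to $H^1$.
We use the conjugation argument of Combes and Thomas \cite{CT}. For
$0<\kappa\le1$, $\w{\kappa x}^tQ\w{\kappa x}^{-t}-Q$ is a first-order operator
with coefficients $O(\kappa)$. If $\kappa$ is a small multiple of $|\im z|$, a
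Neumann series and the inequalities $\kappa\w{x}\le\w{\kappa x}\le\w{x}$ give
\begin{equation}\label{ct}
\|R_Q\|_{L^{2,t}\to H^{1,t}}\le C_t|\im z|^{-1-|t|}.
\end{equation}
Bounds which are polynomial in $|\im z|^{-1}$ pass to $\varphi(Q)$ by the
Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS},
\begin{equation}\label{hs}
\varphi(Q)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\varphi(z)\,
(Q-z)^{-1}\,d^2z,
\end{equation}
in which $\tilde\varphi\in C_0^\infty(\mathbb C)$ extends $\varphi$ and
$\bar\partial\tilde\varphi=O(|\im z|^\infty)$.

(a) The first assertion follows from \eqref{ct}. Let $a=2s/(n+1)$. The functions
$\w{x}^{-a}$ and $\w{x}^{-1}$ lie in $L^{n+1}(\bR^n)$, so
$\w{x}^{-a}(1-\Delta)^{-1/2}\in\sS_{n+1}$ by \cite[Theorem 4.1]{Sim}. By
\eqref{ct}, $(Q-i)^{-1}:L^{2,t+a}\to L^{2,t}$ is then in $\sS_{n+1}$ for every
$t$. Write $\varphi(Q)=(Q-i)^{-n-1}\varphi_1(Q)$ with $\varphi_1\in C_0^\infty$
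and apply H\"older's inequality.

(b) The identity $R_P\chi_2-\chi_2R_H=R_P(\chi_2H-P\chi_2)R_H$ gives
\[
R_P-R_H=R_P(1-\chi_2)-(1-\chi_2)R_H
+R_P\big([\Delta,\chi_2]-\chi_2(v-qr^{-2})\big)R_H .
\]
Each term has a factor whose coefficients are $O(\w{x}^{-2s})$, so the first
assertion follows from \eqref{ct} and \eqref{hs}. For the second, take
$\varphi_2\in C_0^\infty$ with $\varphi_2\varphi=\varphi$ and apply (a) and the
first assertion to
\[
\varphi(P)-\varphi(H)=\varphi_2(P)\big(\varphi(P)-\varphi(H)\big)
+\big(\varphi_2(P)-\varphi_2(H)\big)\varphi(H).
\]

(c) If $Pu=0$, then $u\in H^{2,t}$ and $u=R_P(P-z)u=-zR_Pu$. By \eqref{hs},
$\varphi_0(P)u=\varphi_0(0)u=u$, that is, $Au=0$. Conversely, let $f(Q)u=0$.
Then $u=\varphi_0(Q)u\in H^{1,t}$. The function
$\varphi_3(\lambda)=\lambda\varphi_0(\lambda)/f(\lambda)$ is in $C_0^\infty$.
For every test function $h$, supported away from $0$ if $Q=H$, we get
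\[
\w{u,Qh}=\w{u,\varphi_0(Q)Qh}=\w{f(Q)u,\varphi_3(Q)h}=0.\qedhere
\]
\end{proof}

Since $T$ is of trace class on $L^2$, we can define
\begin{equation}\label{det}
M(z)=(B-z)^{-1},\qquad D(z)=\det\big(1+TM(z)\big),\qquad\im z>0 .
\end{equation}
Krein's theorem \cite[Chapter 8]{Y1} says the following. The function $D$ has
no zeros in $\im z>0$. For the branch of its argument which tends to $0$ at
infinity, the limit
\begin{equation}\label{krein}
\xi_P(\lambda)=-\frac1\pi\arg D(\lambda+i0)
\end{equation}
exists almost everywhere, vanishes near $-\infty$, and satisfies \eqref{ssf}
for the pair $(A,B)$. Now $\varphi\circ f=\varphi$ whenever $\varphi$ is
supported in $]-\infty,\frac12[$. Therefore
\begin{equation}\label{diff}
\xi=\xi_P-\xi_{P_0}\quad\text{almost everywhere on }]-\infty,\tfrac12[ .
\end{equation}
For the same reason, and because $H\ge0$, $\xi_P(\lambda)$ is the number of
eigenvalues of $P$ below $\lambda$ for almost every $\lambda<0$.

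\section{The model resolvent near the threshold}

For $\nu\in\sigma_1$ define the finite-rank operator
$\gamma_\nu:L^{2,s}\to L^2(\bS^{n-1})$ by
\[
\gamma_\nu g=\sum_{k:\,\nu_k=\nu}\w{g,r^{1-\frac n2+\nu}\phi_k}\,\phi_k .
\]
The Hankel transform \cite[Chapter 8, \S8]{Tay} shows that $H$ is absolutely
continuous, with spectral density
\[
G(\mu)=\frac12\sum_k\w{\cdot,e_k(\mu)}\,e_k(\mu),\qquad
e_k(\mu)=r^{1-\frac n2}J_{\nu_k}(\sqrt\mu\,r)\,\phi_k(\theta).
\]
We write $F=\vO(\mu^a)$ if $F$ is $C^2$ on $]0,1]$ and
$\|(\mu\partial_\mu)^jF(\mu)\|\le C\mu^a$ for $j=0,1,2$.

\begin{lemma}\label{density}
There are constants $b_\nu>0$ and $\epsilon\in\,]0,1[$ such that
\[
G(\mu)=\frac12\sum_{\nu\in\sigma_1}b_\nu^2\,\mu^\nu\gamma_\nu^*\gamma_\nu
+\vO(\mu^{1+\epsilon})\quad\text{in }\sS_1(L^{2,s},L^{2,-s}).
\]
\end{lemma}

\begin{proof}
Fix $k$ and put $\nu=\nu_k$, $b_\nu=2^{-\nu}/\Gamma(\nu+1)$. The power series of
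$J_\nu$ and the boundedness of $J_\nu,J_\nu',J_\nu''$ at infinity give
\[
(y\partial_y)^j\big(J_\nu(y)-b_\nu y^\nu\big)=O(y^2),\qquad y>0,\quad j\le2,
\]
where the term $b_\nu y^\nu$ is omitted if $\nu>2$. Since $s>3$, the function
$r^{3-n/2}$ is in $L^{2,-s}$. With the same convention, it follows that
\[
e_k(\mu)=b_\nu\mu^{\nu/2}r^{1-\frac n2+\nu}\phi_k+\vO(\mu)
\quad\text{in }L^{2,-s}.
\]
Thus the $k$-th term of $G$ is $\vO(\mu^{\min\{\nu,2\}})$ if $\nu>1$, and it
equals its stated leading part up to $\vO(\mu^{1+\nu/2})$ if $\nu\le1$. This
takes care of any finite number of terms.

For large $k$ we use the Weber--Schafheitlin integral \cite[\S13.41]{Wat}. For
fixed $a>0$ and large $\nu$,
\[
\int_0^\infty J_\nu(y)^2y^{-a}\,dy
=C_a\frac{\Gamma(\nu+\frac{1-a}2)}{\Gamma(\nu+\frac{1+a}2)}=O(\nu^{-a}).
\]
Let $j\le2$ and $y=\sqrt\mu\,r$. As $2J_\nu'=J_{\nu-1}-J_{\nu+1}$, the function
$(\mu\partial_\mu)^je_k$ is a linear combination, with coefficients independent
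of $k$, of the functions $r^{1-n/2}y^iJ_{\nu_k+l}(y)\phi_k$ with
$|l|\le i\le j$. Bounding $\w{x}^{-s}$ by $r^{-s}$ and taking $a=2s-1-2i>0$, we
obtain
\[
\|(\mu\partial_\mu)^je_k\|_{L^{2,-s}}^2\le C\mu^{s-1}\nu_k^{2j+1-2s}.
\]
By Leibniz's rule the $k$-th term of $G$ is $\nu_k^{3-2s}\vO(\mu^{s-1})$ in
trace norm, uniformly in large $k$. Weyl's law gives
$\nu_k\ge ck^{1/(n-1)}$, so $\sum_k\nu_k^{3-2s}<\infty$ because $2s>n+2$.
\end{proof}

Call a function on $\Omega$ with values in a Banach space \emph{admissible} if
it is continuous and its restriction to $]0,\delta]$ is $C^1$ with integrable
derivative. Sums and products of admissible functions are admissible. So is
$\det(1+F)$ when $F$ is admissible in $\sS_1$, since the determinant is an
entire function on $\sS_1$. Recall that $z_\nu$ is defined in \eqref{factor}.

\begin{prop}\label{expansion}
As an operator from $L^{2,s}$ to $L^{2,-s}$, $M(z)$ extends continuously to
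$\Omega$, and
\begin{equation}\label{M}
M(z)=M_0+\sum_{\nu\in\sigma_1}a_\nu z_\nu\,\gamma_\nu^*\gamma_\nu+zM_1(z),
\qquad a_\nu\ne0 .
\end{equation}
Here $M_0$ is symmetric, $M_0-1\in\sS_1(L^{2,s},L^{2,-s})$, and
$M_1(z)-(1-z)^{-1}$ is admissible with values in the same space.
\end{prop}

\begin{proof}
By the spectral theorem,
\[
M(z)-\frac1{1-z}
=\int_0^1\Big(\frac1{f(\mu)-z}-\frac1{1-z}\Big)G(\mu)\,d\mu .
\]
Let $\eta\in C_0^\infty(]-\frac12,\frac12[)$ equal $1$ near $0$. The right side
differs from $\int_0^1\eta(\mu)G(\mu)(\mu-z)^{-1}d\mu$ by an $\sS_1$-valued
function holomorphic near $0$. We insert Lemma~\ref{density} in this integral.

The function $\int_0^1\eta(\mu)\mu^\nu(\mu-z)^{-1}d\mu$ is bounded near $0$ and
jumps by $2\pi i\lambda^\nu$ across the positive axis at small $\lambda>0$. The
same holds for $-\pi z_\nu/\sin\pi\nu$ if $\nu<1$, and for $-z_1$ if $\nu=1$.
The difference is therefore holomorphic near $0$.

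The remainder $\eta\,\vO(\mu^{1+\epsilon})$, extended by zero to $\mu\le0$, is
of class $C^{1,\epsilon}$ and has compact support. By the Plemelj--Privalov
theorem \cite[Chapter 2]{Mus}, whose proof is unchanged for vector-valued
functions, its Cauchy integral is $C^{1,\epsilon}$ up to the real axis. Hence
\[
M(z)=(1-z)^{-1}+\sum_{\nu\in\sigma_1}a_\nu z_\nu\gamma_\nu^*\gamma_\nu+N(z),
\]
with $N\in C^{1,\epsilon}(\Omega;\sS_1)$ holomorphic in the interior. The
quotient $(N(z)-N(0))/z$ is continuous on $\Omega$, and its derivative is
$z^{-2}(zN'(z)-N(z)+N(0))=O(|z|^{\epsilon-1})$. This proves \eqref{M} with
$M_0=1+N(0)$, which is symmetric as the limit of $(B+\tau)^{-1}$ for
$\tau\downarrow0$.
\end{proof}

By Lemma~\ref{weights}(b), $T$ is of trace class on $L^{2,s}$ and bounded from
$L^{2,-s}$ to $L^{2,s}$. So $TM(z)$ is admissible in $\sS_1(L^{2,s})$. Put
\[
L(z)=1+TM(z)\quad\text{on }L^{2,s},\qquad K=\ker L(0).
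\]
The space $K$ has finite dimension.

\begin{lemma}\label{kernel}
The map $g\mapsto u=M_0g$ is a bijection from $K$ onto
$\{u\in L^{2,-1}:Pu=0\}$, with inverse $g=Bu=-Tu$. Moreover, uniformly in
$\theta$,
\begin{equation}\label{asym}
u(r\theta)=\sum_{\nu\in\sigma_1}\frac1{2\nu}\,r^{1-\frac n2-\nu}
(\gamma_\nu g)(\theta)+o(r^{-n/2}),\qquad r\to\infty,
\end{equation}
and $u\in L^2$ if and only if $\gamma_\nu g=0$ for all $\nu\in\sigma_1$.
\end{lemma}

\begin{proof}
Denote the sum in \eqref{asym} by $Sg$. We first show that
\begin{equation}\label{modL2}
M_0g-Sg\in L^2(\{r>1\})\quad\text{for every }g\in L^{2,s}.
\end{equation}
If $g$ has no component along the $\phi_k$ with $\nu_k\le1$, then $Sg=0$ and
$\w{G(\mu)g,g}=O(\mu^{1+\epsilon})$. So $g$ is in the domain of $B^{-1}$ and
$M_0g\in L^2$. It remains to consider $g=g_0(r)\phi_k$ with $\nu=\nu_k\le1$. As
$\kappa\downarrow0$, $(B+\kappa^2)^{-1}-(H+\kappa^2)^{-1}$ converges in norm on
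$L^2$. The radial kernel of $(H+\kappa^2)^{-1}$ is
$(r\tau)^{1-n/2}I_\nu(\kappa r_<)K_\nu(\kappa r_>)$, where $r_<=\min(r,\tau)$
and $r_>=\max(r,\tau)$, and it increases to
$\frac1{2\nu}(r\tau)^{1-n/2}(r_</r_>)^\nu$. This limit agrees with the kernel
of $S$ for $\tau<r$. Hence, up to an $L^2$ function, $M_0g-Sg$ is bounded for
$r>1$ by
\[
Cr^{1-\frac n2}\int_r^\infty(\tau/r)^\nu|g_0(\tau)|\,\tau^{\frac n2}\,d\tau
\le Cr^{2-s-\frac n2}\|g\|_{L^{2,s}},
\]
by the Cauchy--Schwarz inequality. This proves \eqref{modL2}. It follows that
$M_0g\in L^{2,-1}$, and that $M_0g\in L^2$ exactly when all $\gamma_\nu g$
vanish.

Letting $z\to0$ in $(B-z)M(z)g=g$ gives $BM_0g=g$, because $B$ is bounded on
$L^{2,-s}$. If $g\in K$ and $u=M_0g$, then $Au=g+Tu=L(0)g=0$, so $Pu=0$ by
Lemma~\ref{weights}(c).

Conversely, let $u\in L^{2,-1}$ solve $Pu=0$. Then $Au=0$, so
$g=Bu=-Tu\in L^{2,s}$, and $w=u-M_0g\in L^{2,-1}$ satisfies $Bw=0$. By
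Lemma~\ref{weights}(c), $w\in H^{1,-1}$ and the component of $w$ along $\phi_k$
has the form $r^{1-n/2}(ar^{\nu_k}+br^{-\nu_k})$. Membership of $H^{1,-1}$
forces $a=0$ (at infinity) and $b=0$ (at the origin). Thus $u=M_0g$ and
$L(0)g=g+Tu=0$.

To pass from \eqref{modL2} to \eqref{asym}, consider
$w_R(x)=R^{n/2}(u-Sg)(Rx)$ on the annulus $\frac12<|x|<2$. It tends to $0$ in
$L^2$ as $R\to\infty$. Since $(-\Delta+qr^{-2})Sg=0$, it satisfies
$(-\Delta+R^2v(Rx))w_R=O(R^{3-2s})$, where the potential is uniformly bounded.
Interior elliptic estimates give $w_R\to0$ uniformly on $|x|=1$.
\end{proof}

\section{Factorization of the determinant}

\begin{theorem}\label{threshold}
The factorization \eqref{factor} holds for $z\in\Omega$, $\im z>0$, with $d$
admissible and $d(0)\ne0$. Consequently $\vN_-$ is finite, $\xi_P$ is $C^1$ with
integrable derivative on $]0,\delta]$ for small $\delta$, and
\begin{equation}\label{jump}
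\xi_P(0+)=\vN_-+\vN_0+\sum_{\nu\in\sigma_1}\nu m_\nu .
\end{equation}
\end{theorem}

\begin{proof}
For $\im z>0$ the operator $TM(z)$ maps $L^2$ into $L^{2,s}$. It therefore has
the same nonzero eigenvalues, with the same algebraic multiplicities, on both
spaces, and $D(z)=\det L(z)$.

\smallskip
\noindent{\bf Step 1: a basis of $K$.}
For $\nu\in\sigma_1\cup\{\infty\}$ let
\[
K^\nu=\{g\in K:\gamma_{\nu'}g=0\text{ for all }\nu'\in\sigma_1
\text{ with }\nu'<\nu\}.
\]
By Lemma~\ref{kernel}, $\dim\gamma_\nu K^\nu=m_\nu$ for $\nu\in\sigma_1$, and
$M_0K^\infty=\ker_{L^2}P$. For each $\nu\in\sigma_1$ choose $m_\nu$ vectors of
$K^\nu$ whose images under $\gamma_\nu$ are orthonormal, and call them of type
$\nu$. Choose also $\vN_0$ vectors of $K^\infty$ whose images under $M_0$ are
orthonormal in $L^2$, and call them of type $\infty$. Together these vectors
form a basis $g_1,\dots,g_m$ of $K$. We number it so that the types
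$\varsigma_1\le\dots\le\varsigma_m$ increase. Put $u_i=M_0g_i$ and
$z_\infty=z$.

\smallskip
\noindent{\bf Step 2: division of the columns.}
By \eqref{M},
\[
h_i(z):=\frac{(M(z)-M_0)g_i}{z_{\varsigma_i}}
=\sum_{\nu\in\sigma_1,\ \nu\ge\varsigma_i}a_\nu\frac{z_\nu}{z_{\varsigma_i}}
\gamma_\nu^*\gamma_\nu g_i+\frac{z}{z_{\varsigma_i}}M_1(z)g_i .
\]
Up to sign, a quotient $z_{\nu'}/z_\nu$ with $\nu<\nu'\le\infty$ is $(-z)^a$ or
$(-z)^a\ln(-z)$ with $a>0$, or $1/\ln(-z)$. Each of these is admissible and
vanishes at $0$. So $h_i$ is admissible in $L^{2,-s}$, and
\begin{equation}\label{h0}
h_i(0)=a_\nu\gamma_\nu^*\gamma_\nu g_i\quad\text{if }\varsigma_i=\nu\in\sigma_1 .
\end{equation}
Since $L(0)g_i=0$, we have $L(z)g_i=z_{\varsigma_i}Th_i(z)$. Fix a closed
complement $K'$ of $K$ in $L^{2,s}$ and define $\widetilde L(z)$ by
\[
\widetilde L(z)=L(z)\ \text{ on }K',\qquad\widetilde L(z)g_i=Th_i(z).
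\]
Then $\widetilde L-1$ is admissible in $\sS_1(L^{2,s})$. Moreover
$L(z)=\widetilde L(z)Z(z)$, where $Z(z)$ is the identity on $K'$ and
multiplies $g_i$ by $z_{\varsigma_i}$. Taking determinants gives \eqref{factor}
with the admissible function $d=\det\widetilde L$.

\smallskip
\noindent{\bf Step 3: $d(0)\ne0$.}
We claim that the matrix $\big(\w{h_i(0),g_j}\big)$ is triangular with nonzero
diagonal. Let $j\ge i$. If $\varsigma_i=\nu\in\sigma_1$, then \eqref{h0} and the
choice of the basis give
\[
\w{h_i(0),g_j}=a_\nu(\gamma_\nu g_i,\gamma_\nu g_j)=a_\nu\delta_{ij}.
\]
If $\varsigma_i=\infty$, then $u_i,u_j\in L^2$. From $g_i=Bu_i$ we get
$h_i(-\tau)=(B+\tau)^{-1}u_i$ for small $\tau>0$. As $\ker_{L^2}B=\{0\}$,
\[
\w{h_i(0),g_j}=\lim_{\tau\downarrow0}\w{B(B+\tau)^{-1}u_i,u_j}
=\w{u_i,u_j}=\delta_{ij}.
\]
(This is a form of an identity of Jensen and Kato \cite{JK}.) The claim is
proved.

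Now suppose that $\widetilde L(0)$ annihilates $g+\sum\alpha_ig_i$ with
$g\in K'$, that is,
\[
L(0)g+\sum_i\alpha_iTh_i(0)=0 .
\]
Pair this equation with $u_j$. The operators $T$ and $M_0$ are symmetric and
$Tu_j=-g_j$, so $\w{L(0)g,u_j}=\w{g,u_j-M_0g_j}=0$. What remains is
$\sum_i\alpha_i\w{h_i(0),g_j}=0$ for every $j$. By the claim all $\alpha_i$
vanish, and then $g\in K\cap K'=\{0\}$. Thus $\widetilde L(0)$ is injective,
and $d(0)\ne0$.

\smallskip
\noindent{\bf Step 4: the argument.}
Decrease $\delta$ so that $d$ has no zeros in $\Omega$. By \eqref{factor},
$\arg D$ extends continuously to $\Omega\setminus\{0\}$. On $[-\delta,0[$ the
counting function $\xi_P$ is thus continuous, so it is constant and equal to
$\vN_-$. Let $z$ run from $\lambda>0$ to $-\lambda$ along the upper
half-circle. The arguments of $z$, $z_\nu$ and $d(z)$ increase by $\pi$,
$\pi\nu+o(1)$ and $o(1)$ respectively, as $\lambda\downarrow0$. By
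\eqref{krein} this proves \eqref{jump}. Finally, for $0<\lambda\le\delta$,
\[
\xi_P'(\lambda)=-\frac1\pi\im\frac{D'(\lambda)}{D(\lambda)}
=-\frac{m_1}{\lambda(\ln^2\lambda+\pi^2)}
-\frac1\pi\im\frac{d'(\lambda)}{d(\lambda)},
\]
where $m_1=0$ if $1\notin\sigma_1$. Both terms are integrable.
\end{proof}

\begin{remark}
If $m_1=0$, the quotient $1/\ln(-z)$ does not occur in Step 2, and the proof
gives $\xi_P'(\lambda)=O(\lambda^{\epsilon-1})$ for some $\epsilon>0$. In
general it gives $d(z)=p(1/\ln(-z))+O(|z|^\epsilon)$ for a polynomial $p$, which
is real because $d$ is real on the negative axis. Hence
\[
\xi_P(\lambda)-\xi_P(0+)=\frac{m_1}{\ln\lambda}+O(|\ln\lambda|^{-2}).
\]
The power bound on $\xi'$ stated as an intermediate step in
\cite[Section 5]{JNW} therefore requires $m_1=0$. Theorem~\ref{main} needs only
integrability.
\end{remark}

\section{Proof of Levinson's theorem}

We first check that $P_0$ contributes nothing at the threshold. The energy
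argument below is essentially that of \cite[Section 3]{JNW}.

\begin{lemma}\label{regular}
One has $\xi_{P_0}(0+)=0$.
\end{lemma}

\begin{proof}
If $q=0$ and $P_0=-\Delta$, then $n\ge3$ by \eqref{pos}, so $P_0=H$ and
$\xi_{P_0}=0$. Otherwise \eqref{hardy} gives
\begin{equation}\label{energy}
\w{P_0h,h}\ge\|\nabla(\chi_1h)\|^2+\nu_1^2\|r^{-1}\chi_2h\|^2,
\qquad h\in C_0^\infty(\bR^n),
\end{equation}
so $P_0$ has no negative eigenvalues. Let $u\in L^{2,-1}$ solve $P_0u=0$. Then
$u$ is smooth. Take $h=\zeta_Ru$, where $\zeta_R(x)=\zeta(x/R)$ and
$\zeta\in C_0^\infty$ is real and equals $1$ on the unit ball. We have
\[
\w{P_0h,h}=\int|\nabla\zeta_R|^2|u|^2\,dx
\le C\int_{r>R}r^{-2}|u|^2\,dx\longrightarrow0,\qquad R\to\infty .
\]
By \eqref{energy}, $\chi_1u=\chi_2u=0$, and so $u=0$. Now apply \eqref{jump}
to $P_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{diff}, Theorem~\ref{threshold} and Lemma~\ref{regular}, $\xi'$ is
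integrable on $]0,\delta]$ and
\begin{equation}\label{xi0}
\xi(0+)=\vN_-+\vN_0+\sum_{\nu\in\sigma_1}\nu m_\nu .
\end{equation}
As in \cite{JNW}, we conclude by comparing two expansions of a trace. We use
the heat trace.

If $W$ is real and bounded with all its derivatives, the heat kernel has the
classical expansion in integer powers of $t$
\[
e^{-t(-\Delta+W)}(x,x)\sim(4\pi t)^{-n/2}\big(1-tW(x)+\cdots\big),
\qquad t\downarrow0 .
\]
It is uniform in $x$, and in $W$ subject to fixed bounds, as one sees by Taylor
expansion in the Feynman--Kac formula. Put $V=v-v_0=O(\w{x}^{-\rho_0})$. By
Duhamel's formula,
\begin{equation}\label{heat}
\Tr(e^{-tP}-e^{-tP_0})
=-t\int_0^1\!\!\int V(x)\,e^{-t(P_0+\tau V)}(x,x)\,dx\,d\tau
\sim\sum_{j\ge1}\beta_jt^{j-\frac n2}.
\end{equation}
For odd $n$ there is no constant term, and we set $\beta_{n/2}=c_{n/2}=0$.

Let $\omega(\lambda)=\xi'(\lambda)-\sum_{1\le j<n/2}c_j\lambda^{n/2-j-1}$ for
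$\lambda>0$. This function is integrable near $0$, and by \eqref{robert} it
equals $c_{n/2}\lambda^{-1}+O(\lambda^{-3/2})$ at infinity. Since $P$ and $P_0$
are bounded below, \eqref{ssf} applies to $e^{-t\lambda}$. The negative axis
contributes $O(t)$, and integration by parts on $]0,\infty[$ gives
\begin{multline}\label{compare}
\Tr(e^{-tP}-e^{-tP_0})
=\xi(0+)+\sum_{1\le j<n/2}c_j\,\Gamma(\tfrac n2-j)\,t^{j-\frac n2}\\
+\int_0^\infty e^{-t\lambda}\omega(\lambda)\,d\lambda+O(t).
\end{multline}
The last integral is $c_{n/2}|\ln t|+O(1)$. The unbounded terms of \eqref{heat}
and \eqref{compare} must agree. So the negative powers of $t$ have the same
coefficients, and $c_{n/2}=0$. Then $\omega$ is integrable on $]0,\infty[$, and
letting $t\downarrow0$ yields
\[
\beta_{n/2}=\xi(0+)+\int_0^\infty\omega(\lambda)\,d\lambda .
\]
Together with \eqref{xi0}, this is \eqref{lev}.
\end{proof}

\begin{remark}\label{beta}
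Let $\chi\in C_0^\infty(\bR)$ equal $1$ near $0$. The computation
\eqref{compare}, with $\chi(t\lambda)$ in place of $e^{-t\lambda}$, shows that
$\beta_{n/2}$ is also the constant term of $\Tr(\chi(tP)-\chi(tP_0))$. This is
its definition in \cite{JNW}. From \eqref{heat} we read off
\[
\beta_1=-\frac1{4\pi}\int_{\bR^2}V\,dx\quad(n=2),\qquad
\beta_2=\frac1{32\pi^2}\int_{\bR^4}(2vV-V^2)\,dx\quad(n=4).
\]
The values printed at the end of \cite{JNW} differ from these by a sign and by
a factor $2$, respectively. The sign above agrees with the fact that
$\xi\le0$ when $V\ge0$.
\end{remark}

\end{document}
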